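\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{The Competition Complexity of Prior-Independent Online Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many additional buyers make up for both selling online and not knowing the value distributions. A seller with no prior faces $k$ consecutive copies of a market, and wants a $1-\eps$ fraction of what the optimal offline auction obtains on one copy. For a single item and a known prior, $k=\Theta(\log\log(1/\eps))$ is known to be necessary and sufficient.

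We determine the answer without a prior. For revenue with i.i.d.\ regular buyers it is
\[
k=(2+o(1))\sqrt{\frac{\ln(1/\eps)}{\ln\ln(1/\eps)}},
\]
and for welfare with arbitrary independent buyers it has the same order. The upper bounds hold for every matroid, through truthful price-based mechanisms. The lower bounds hold for a single item. Mechanisms that only compare bids need $\Theta(\log(1/\eps)/\log\log(1/\eps))$ copies.

We also give tight bounds for every number of samples from the prior, which interpolate between these rates and the full-information rate.
\end{abstract}

\section{Introduction}

The theorem of Bulow and Klemperer \cite{BK96} says that competition can replace information. With i.i.d.\ regular buyers, a second-price auction with one additional buyer earns at least as much as the optimal auction of Myerson \cite{Myerson81}. Much of the appeal of this result is that the second-price auction is \emph{prior-independent}: the seller can run it without knowing anything about the distribution.

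Competition can also replace simultaneous bidding. Brustle, Correa, D\"utting and Verdugo \cite{BCDV24} showed that a seller who offers prices to i.i.d.\ buyers one at a time obtains a $1-\eps$ fraction of the offline optimum once the market grows by a factor of $\Theta(\log\log(1/\eps))$. Brustle et al.~\cite{BCDEFV24} proved the same bound for non-identical buyers. These results, however, give up prior-independence. Their prices are computed from the distributions, and depend on quantiles far too extreme to be estimated from the few copies of the market that the seller sees.

In this work we ask how much competition is needed to replace both. For welfare and a single item, $O(\log(1/\eps))$ copies are easily seen to suffice, by restarting the single-sample rule of Rubinstein, Wang and Weinberg \cite{RWW20} on fresh pairs of copies. This leaves an exponential gap to the full-information lower bound. We show that neither bound is tight, and we close the gap for welfare and for revenue, under arbitrary matroid constraints.

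\subsection{The Model}

A market has $n$ types of buyers and a matroid that specifies which sets of types can be served together. The seller faces $k$ independent copies of the market, called \emph{blocks}, one after another. Each buyer reports a value on arrival, and is served or turned away at once. The seller knows the matroid and $\eps$, but everything she learns about the distributions comes from the reports of earlier buyers, served or not.

We consider two objectives. For \emph{welfare}, the distributions are arbitrary and the benchmark is the prophet, that is, the expected maximum weight of an independent set in one block. For \emph{revenue}, the values are i.i.d.\ and regular, as in \cite{BK96}, and the benchmark is Myerson's auction on one block. The \emph{prior-independent $(1-\eps)$-competition complexity} is the least $k$ that yields a $1-\eps$ fraction of the benchmark in every market. Throughout the paper we write
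\[
L=\ln(1/\eps).
\]

\subsection{Our Contribution}

Our first result determines this quantity, including the leading constant in the case of revenue.

\medskip
\noindent{\bf Main Result 1 (Theorem~\ref{thm:main}):} The prior-independent $(1-\eps)$-competition complexity is $(2+o(1))\sqrt{L/\ln L}$ for revenue, and $\Theta(\sqrt{L/\ln L})$ for welfare.
\medskip

The upper bound does not depend on the size or the rank of the matroid. Our mechanisms fix each buyer's price before she reports, so truthful reporting is a dominant strategy. The lower bounds use one item, one or two types, and a distribution on $[0,1]$ with a monotone hazard rate. Hence the lack of a prior increases the required competition exponentially, even for very well-behaved distributions.

The second-price auction only compares bids. Our second result shows that an optimal online mechanism has to do more.

\medskip
\noindent{\bf Main Result 2 (Theorem~\ref{thm:comparison}):} For comparison-based mechanisms, the prior-independent $(1-\eps)$-competition complexity is $(1+o(1))L/\ln L$ for revenue, and $\Theta(L/\ln L)$ for welfare.

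\subsection{Our Techniques}

We first reduce an arbitrary matroid to a one-dimensional problem, at the cost of $15$ blocks (Proposition~\ref{prop:reduction}). In these blocks we sell a random $15/16$ fraction of the optimal basis of a tripled market. This step is a multi-pass, priced version of the exchange process of Abdi, Banihashem, Hajiaghayi and Mittal \cite{ABHM26}. Each unsold basis element leaves a \emph{hole} with a target price. The main estimate (Lemma~\ref{lem:shortfall}) bounds the amount by which a fresh block falls short of these targets in terms of the gain from tripling the market. The holes can then be priced separately.

For a single hole we use one price per block and lower it at an accelerating rate, which is affordable because late blocks are rarely reached. This principle, and the comparison with the benchmark one value level at a time, are those of the block threshold analysis of Brustle et al.~\cite{BCDEFV24}. Their prices are quantiles of the prior. Ours have to move below all values seen so far, where no quantile can be estimated. We therefore extrapolate: after the $j$-th failure, the discount is the last observed shortfall multiplied by roughly $(j-1)!/2^j$ (Lemma~\ref{lem:schedule}).

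The lower bound shows that this factorial rate is optimal. We present values whose distances from $1$ grow slightly faster. Wherever the mechanism tends to stop on this input, there is a distribution under which stopping there is a costly mistake (Lemma~\ref{lem:hard}).

\subsection{Extensions}

A seller may have some data without knowing the prior. Our methods give the full trade-off between data and competition.

\medskip
\noindent{\bf Additional Result (Theorem~\ref{thm:samples}):} With $s$ samples per type, the $(1-\eps)$-competition complexity for either objective is $\Theta\big(\ln L+\sqrt{L/\ln(s+L)}\big)$. For comparison-based mechanisms it is $\Theta\big(\ln L+L/\ln(s+L)\big)$.
\medskip

Thus a number of samples polylogarithmic in $1/\eps$ saves only a constant factor. The full-information rate $O(\ln L)$ is reached exactly when $\ln s=\Omega(L/\ln^2L)$. We do not determine the leading constant for welfare. For non-identical buyers, our revenue guarantee holds against the VCG auction, and we make no claim against Myerson's auction.

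\subsection{Related Work}

Dughmi, Roughgarden and Sundararajan \cite{DRS12} extended the Bulow--Klemperer theorem to matroids. Eden et al.~\cite{EFFTW17} introduced the term competition complexity, and Feldman, Friedler and Rubinstein \cite{FFR18} studied its $(1-\eps)$ version. These papers concern offline auctions.

The closest works to ours are \cite{BCDV24,BCDEFV24}. The latter introduced the block model, and also gave an $O(L)$ bound for XOS auctions and bipartite matching with known priors. Ezra and Garbuz treated correlated values \cite{EG24a} and random arrival order \cite{EG24b}, and Azar and Biran \cite{AB26} treated minimization. The rates $\Theta(\sqrt L)$ and $\Theta(L/\ln L)$ of \cite{EG24b} resemble ours, but they come from mixing non-identical buyers across blocks. All of these papers give the algorithm exact information about the distributions. To our knowledge, no tight bound was known without it.

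Prophet inequalities from samples were introduced by Azar, Kleinberg and Weinberg \cite{AKW14}. Correa et al.~\cite{CDFS19} studied an unknown i.i.d.\ distribution. One sample per buyer gives the optimal ratio $1/2$ for a single item \cite{RWW20}, and by recent work for every matroid \cite{ABHM26,ABHHMS26}. Revenue maximization with sequential buyers and an unknown distribution is studied in \cite{HKP04,BDKS12}. In these lines of work the algorithm and the benchmark face the same market.

\subsection{Organization}

Section~\ref{sec:model} sets up the model and bounds the revenue benchmark. Section~\ref{sec:main} proves the first main result and Section~\ref{sec:comparison} the second. Section~\ref{sec:samples} treats samples. Appendix~\ref{app:known} contains a short proof of the known full-information lower bound, in the form that we use.

\section{Preliminaries}\label{sec:model}

\paragraph{Matroid Markets.}
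A market consists of a matroid on a set $E$ of $n$ types, which we may assume has no loops, and a distribution $F_e$ on $\mathbb{R}_{\ge0}$ with finite mean for each $e\in E$. A block contains one buyer of each type, and all values are independent. Buyers of the same type are parallel elements, so a set of buyers is feasible if their types are distinct and independent. A single item corresponds to rank one. The order within each block is arbitrary, but fixed independently of all values and coins.

We write $r$ for rank and $r(X\mid A)=r(X\cup A)-r(A)$. By submodularity, this quantity is nondecreasing in $X$, is nonincreasing in $A$, and satisfies
\begin{equation}\label{eq:triangle}
r(X\mid A)\le r(X\mid D)+r(D\mid A)\qquad\text{for every set }D.
\end{equation}
For a value profile $w$ on a set of buyers, let $B(w)$ be the basis that the greedy algorithm finds. Ties are broken by independent uniform tags attached to the values. For every $x$, the buyers of $B(w)$ with value at least $x$ form a basis of $\{a:w_a\ge x\}$. The \emph{critical value} of buyer $a$ is
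\[
\theta_a(w)=\max\Big(\{0\}\cup\big\{x\ge 0: a\in\spn\{a'\ne a:w_{a'}\ge x\}\big\}\Big).
\]
We have $a\in B(w)$ if $w_a>\theta_a(w)$, and $a\notin B(w)$ if $w_a<\theta_a(w)$. The VCG auction serves $B(w)$ and charges the critical values.

\paragraph{Classes of Online Mechanisms.}
An online mechanism, possibly randomized, sees each reported value and irrevocably decides whether to serve the buyer, keeping the served set feasible. For revenue, we require Bayesian incentive compatibility and interim individual rationality under every regular prior. For welfare, our lower bounds need no incentive constraints. We single out two properties.
\begin{itemize}
\item A mechanism is \emph{price-based} if it fixes a price in $[0,\infty]$ before each report, sells at that price if the report is higher, and does not sell if it is lower. Such a mechanism is dominant-strategy truthful and individually rational.
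\item A mechanism is \emph{comparison-based} if its allocation depends on the observed values only through their relative order.
\end{itemize}

\paragraph{The Competition Complexity Benchmark.}
A distribution $F$ with a positive density $f$ on an interval is \emph{regular} if its virtual value $\varphi(x)=x-(1-F(x))/f(x)$ is nondecreasing. Equivalently, $R(q)=qF^{-1}(1-q)$ is concave. We use two facts due to Myerson \cite{Myerson81}. The expected revenue of a Bayesian incentive compatible and interim individually rational mechanism is at most the expected total virtual value of the served buyers. For i.i.d.\ regular buyers, the optimal auction maximizes this total and attains it as revenue. In a matroid, it does so by offering each buyer the larger of her critical value and the monopoly price.

We write $\ALG$ for the expected welfare or revenue of a mechanism. For welfare, every choice of the $F_e$ is \emph{admissible}, and $\OPT=\EE\sum_{e\in B(v)}v_e$, where $v$ is one block. For revenue, the $F_e$ are admissible if they are equal and regular, and $\OPT$ is the optimal expected revenue on one block.

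\begin{definition}[Competition complexity]
The $(1-\eps)$-competition complexity with $s$ samples is the least $k$ such that, for every matroid, there is one online mechanism on $k$ blocks that achieves $\ALG\ge(1-\eps)\OPT$ for all admissible distributions and all orders. The mechanism is given in advance the values of $s$ further independent blocks, whose buyers it cannot serve. The case $s=0$ is called prior-independent.
\end{definition}

All asymptotic statements are for $\eps\to0$, and hidden constants are absolute.

\paragraph{An Upper Bound on the Benchmark.}
Let $v,v'$ be independent blocks, and define
\[
U=\EE\sum_{e\in B(v)}v_e\quad\text{for welfare},\qquad
U=\EE\sum_{e\in B(v)}\max\{\theta_e(v),\min\{v_e,v'_e\}\}\quad\text{for revenue}.
\]
The second quantity is at least the VCG revenue on one block, for any distributions. The next proposition is the only place where our upper bounds use regularity. Its proof adapts the geometric argument of Dhangwatnotai, Roughgarden and Yan \cite{DRY15}.

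\begin{proposition}\label{prop:benchmark}
For both objectives and all admissible distributions, $U\ge\OPT$.
\end{proposition}
\begin{proof}
Only revenue needs an argument. Fix $e$ and the values of the other buyers in $v$. Let $\theta=\theta_e(v)$, let $\pi\ge\theta$ be the price that the optimal auction offers to $e$, and put $u=1-F(\theta)$ and $q=1-F(\pi)\le u$. Buyer $e$ pays $\pi q$ in expectation. We may assume $q>0$, and then $\pi q\le R(q)$. Her contribution to $U$ is
\[
u\theta+\EE(\min\{v_e,v'_e\}-\theta)^+
=u\theta+2\int_0^u(R(z)-\theta z)\,dz
\ge u\theta+u(R(q)-\theta q).
\]
The equality holds because $1-F(\min\{v_e,v'_e\})$ has density $2z$. The inequality holds because the integral of a nonnegative concave function over $(0,u]$ is at least $u/2$ times any of its values.

The right side equals $uR(q)+(1-q)u\theta$, which is at least $R(q)$ if $u=1$. If $u<1$, then $u\theta=R(u)$, and concavity with $R(1)\ge0$ gives $(1-q)R(u)\ge(1-u)R(q)$. The contribution is again at least $R(q)$. Taking expectations and summing over $e$ finishes the proof.
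\end{proof}

\section{Prior-Independent Mechanisms}\label{sec:main}

This section proves our first main result.

\begin{theorem}\label{thm:main}
The prior-independent $(1-\eps)$-competition complexity is $(2+o(1))\sqrt{L/\ln L}$ for revenue and $\Theta(\sqrt{L/\ln L})$ for welfare. For both objectives, a price-based mechanism on $(2+o(1))\sqrt{L/\ln L}$ blocks suffices.
\end{theorem}

Section~\ref{sec:reduction} reduces the upper bound to pricing a single hole, and Section~\ref{sec:schedule} solves that problem. Section~\ref{sec:hard} constructs the hard instances, and Section~\ref{sec:together} completes the proof. The lemmas allow any number $s$ of samples, for later use.

\medskip
\noindent{\it Warm-up: One value per block.}
Suppose that the seller aims at a price $h$ and sees i.i.d.\ values $Z_1,Z_2,\ldots$. Let $Y_j=(h-Z_j)^+$ be the shortfall in block $j$, and let $\mu=\EE Y_1$. She first offers the discount $\eps h$. After failing in block $j$ she offers the discount $K_jY_j$, capped at $h$, where $K_j\ge1$. Reaching block $j$ requires $Y_1<\cdots<Y_{j-1}$, which has probability at most $1/(j-1)!$. So the expected discount is at most
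\[
\eps h+\mu\sum_{j\ge1}\frac{K_j}{(j-1)!}.
\]
For $K_j=1+(j-1)!/2^j$ this is $\eps h+O(\mu)$. Meanwhile, $m$ failures multiply the discount by at least $\exp((\frac12-o(1))m^2\ln m)$. The price therefore reaches zero, and a sale is certain, within $(2+o(1))\sqrt{L/\ln L}$ blocks. It remains to find targets for which the $O(\mu)$ loss can be paid, and to do so in every matroid.

\subsection{Reduction to a Single Hole}\label{sec:reduction}

\begin{definition}[Schedule]
Let $h\ge0$, and let $Z'_1,\ldots,Z'_s,Z_1,\ldots,Z_m$ be i.i.d.\ and nonnegative. A schedule of length $m$ produces prices $\tau_1\ge\cdots\ge\tau_m\ge0$, where $\tau_j$ is a function of $h$, the samples $Z'_1,\ldots,Z'_s$, and $Z_1,\ldots,Z_{j-1}$. Let $J$ be the first $j$ with $Z_j\ge\tau_j$. If there is none, put $J=m+1$ and $\tau_J=0$. The schedule is \emph{$\eps$-good} if, for every $h$ and every distribution,
\[
\EE\,\tau_J\ge(1-\eps)h-5\,\EE(h-Z_1)^+.
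\]
\end{definition}

\begin{proposition}\label{prop:reduction}
An $\eps$-good schedule of length $m$ yields, for every matroid and either objective, a price-based mechanism on $m+15$ blocks with $\ALG\ge(1-\eps)U$ for all distributions.
\end{proposition}

For a profile $w$ on three blocks, indexed by $E\times\{1,2,3\}$, let $h_a(w)=w_a$ for welfare and $h_a(w)=\theta_a(w)$ for revenue. Then
\[
G=\EE\sum_{a\in B(w)}h_a(w)
\]
is the welfare or revenue of VCG on the tripled market. The mechanism has two phases.

\paragraph{The First Phase.}
We reject the first three blocks and store their values as $w$. Each coordinate $a$ receives an independent uniform label $\lambda_a\in\{0,1\}^4$. We then make four passes of three blocks each. The buyer of type $e$ in the $i$-th block of a pass is associated with the coordinate $a=(e,i)$.

Suppose that this buyer arrives in pass $\ell$. Let $B^-$ be the greedy basis of the stored values other than $w_a$. It spans $a$, since $a$ has parallel copies. Let $c$ be the lightest element other than $a$ of the circuit in $B^-+a$. Then $c$ does not depend on $w_a$, we have $\theta_a(w)=w_c$, and
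\[
B(w)=B^-\ \text{ if }w_a<w_c,\qquad B(w)=B^--c+a\ \text{ if }w_a>w_c.
\]
All comparisons in this phase use the tags, which move together with the values. Call the state $(w,\lambda)$ \emph{open} if either
\[
w_a>w_c\text{ and }\lambda_a\text{ begins with }0^{\ell-1}1,
\qquad\text{or}\qquad
w_a<w_c\text{ and }\lambda_c\text{ begins with }0^{\ell}.
\]
If the state is not open, the price is $\infty$ and the state does not change. If it is open, we do the following.
\begin{enumerate}
\item Offer the price $w_c$, and serve the buyer if her value $z$ satisfies $z>w_c$.
\item Replace $w_a$ by $z$.
\item If this reverses the order of $w_a$ and $w_c$, exchange $\lambda_a$ and $\lambda_c$ and flip the $\ell$-th bit of both.
\end{enumerate}
By the third step, an open state remains open.

Abdi et al.~\cite{ABHM26} showed that a one-pass exchange process of this kind selects a fair thinning of an optimal basis. We need the following extension, which we prove in full.

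\begin{lemma}\label{lem:phase1}
The first phase collects $15G/16$ in expectation. At its end, $(w,\lambda)$ has its initial distribution, and the served buyers are those stored at the coordinates $S_0=\{b\in B(w):\lambda_b\ne0000\}$.
\end{lemma}
\begin{proof}
We first show that each step preserves the distribution of the state. Fix all stored values except $w_a$, which fixes $c$. By induction, $w_a$ and $z$ are i.i.d., and $\lambda$ is uniform and independent of them. View the step as a map on triples $(w_a,z,\lambda)$ that puts an overwritten value in the place of $z$. Divide the triples into three parts: the state is not open; it is open and $w_a,z$ lie on the same side of $w_c$; it is open and they lie on opposite sides. Each part is mapped into itself. On the three parts the map is, respectively, the identity, the exchange of $w_a$ and $z$, and this exchange combined with the label operation. Each of these is a measure-preserving involution of the whole space. Hence the step preserves the distribution.

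Next, call bit $\ell$ of $\lambda_b$ \emph{visible} once coordinate $b$ has been processed in pass $\ell$. We claim that the served buyers are always exactly those stored at coordinates $b\in B(w)$ whose labels have a visible $1$. This holds initially. In a state that is not open, the only change is that bit $\ell$ of $\lambda_a$ becomes visible. If $a\in B(w)$, this bit is not the first $1$ of $\lambda_a$, so the claim persists. In an open state, whichever of $a,c$ lies in $B(w)$ has no visible $1$ before the step, so neither stores a served buyer. Afterwards the state is still open. If $z>w_c$, then $a$ is in the basis with a visible $1$, and $c$ is not in the basis. Otherwise $c$ is in the basis with no visible $1$, and $a$ is not in the basis. No other coordinate is affected. This proves the claim, and with it feasibility and the description of $S_0$.

Finally, the step makes a sale exactly when the resulting state has $a\in B(w)$ and $\lambda_a$ beginning with $0^{\ell-1}1$. The sale contributes $h_a(w)$, evaluated in that state. So the step collects $2^{-\ell}\,\EE\big[h_a(w)\ind{a\in B(w)}\big]$ in expectation. Summing over $a$ and over $\ell\le4$ gives $15G/16$.
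\end{proof}

From now on, $w$ is the final stored profile. The \emph{holes} are $H_0=B(w)\setminus S_0$, and hole $b$ has the \emph{target} $h_b=h_b(w)$. We identify the elements of $B(w)$ with their types. For a block $v$ and a hole $b$, let
\[
Z_b(v)=\max\big\{x\ge0:b\in\spn(S_0\cup\{e:v_e\ge x\})\big\}.
\]
Since $b\notin\spn(S_0)$, this maximum exists and is one of the values in $v$.

\begin{lemma}\label{lem:shortfall}
For a block $v$ independent of the first phase,
\[
\EE\sum_{b\in H_0}(h_b-Z_b(v))^+\le\frac2{15}(G-U).
\]
In particular, $G\ge U$.
\end{lemma}
\begin{proof}
Fix a level $x>0$. Let $A_1,A_2,A_3$ be the sets of buyers with value at least $x$ in the three blocks of $w$, and let $A_4$ be the corresponding set in $v$. By Lemma~\ref{lem:phase1}, these four blocks are i.i.d. For welfare, put $\kappa(A)=A$ and $D(A,A')=A$. For revenue, put
\[
\kappa(A)=\{a\in A:a\in\spn(A-a)\},\qquad
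D(A,A')=\kappa(A)\cup\{a\in A:\text{the type of $a$ occurs in }A'\}.
\]
In both cases $\kappa$ is monotone under inclusion, and $D(A,A')\subseteq A\cap\kappa(A\cup A')$ when $A$ and $A'$ come from different blocks. Write
\[
C=\kappa(A_1\cup A_2\cup A_3),\quad C'=\kappa(A_1\cup A_2\cup A_4),\quad D_1=D(A_1,A_2),\quad D_4=D(A_4,A_2).
\]

Both $\kappa(A)$ and $D(A,A')$ are obtained from $A$ by deleting coloops of the restriction to $A$. So every basis of $A$ meets each of them in a basis of that set. Now the set $X=\{b\in B(w):h_b\ge x\}$ equals $B(w)\cap C$, and hence has size $r(C)$. Likewise, evaluate the sum defining $U$ on the first two blocks of $w$. Its terms that are at least $x$ correspond to the elements of the first block's greedy basis that lie in $D_1$, and there are $r(D_1)$ of them. Integrating over levels gives
\begin{equation}\label{eq:levels}
G=\int_0^\infty\EE\,r(C)\,dx,\qquad U=\int_0^\infty\EE\,r(D_1)\,dx.
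\end{equation}
We have $D_1\subseteq C\cap C'$ and $D_4\subseteq A_4\cap C'$. By \eqref{eq:triangle} and monotonicity,
\[
r(X\mid A_4)\le r(C\mid D_1)+r(D_1\mid A_4)\le r(C\mid D_1)+r(C'\mid D_4)
=r(C)-r(D_1)+r(C')-r(D_4).
\]
By symmetry among the blocks,
\begin{equation}\label{eq:rankgap}
\EE\,r(X\mid A_4)\le2\big(\EE\,r(C)-\EE\,r(D_1)\big).
\end{equation}

To pass from rank to individual holes, we use the sampling argument of Karger, Klein and Tarjan \cite{KKT95}. Given $w$ and $v$, each element of $X$ is a hole independently with probability $1/16$. Scan $X$ in a fixed order. Call $b$ \emph{exposed} if it is not spanned by $A_4$ together with the earlier elements of $X\cap S_0$. Whether $b$ is exposed does not depend on its own label. Thus the expected number of exposed holes is $1/15$ times the expected number of exposed elements of $S_0$. The latter elements successively increase the rank over $A_4$, so there are at most $r(X\mid A_4)$ of them. Every hole with $Z_b(v)<x\le h_b$ is exposed, and therefore
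\[
\EE\,\big|\{b\in H_0:Z_b(v)<x\le h_b\}\big|\le\frac1{15}\EE\,r(X\mid A_4).
\]
Integrating over $x$ and applying \eqref{eq:rankgap} and \eqref{eq:levels} proves the lemma.
\end{proof}

\paragraph{The Second Phase.}
We maintain the served types $S$ and the remaining holes $H$, starting from $S_0$ and $H_0$, so that their disjoint union is always a basis. Each hole $b$ runs its own copy of the schedule, with target $h_b$, on the values of $Z_b$ in the sample blocks and in the completed blocks of this phase. The function $Z_b$ always refers to $S_0$. At the start of a block, this gives each $b\in H$ a price $\tau(b)$.

A buyer of type $e\in\spn(S)$ is offered the price $\infty$. Otherwise, let $H(e)\ne\emptyset$ be the set of holes in the unique minimal subset of $S\cup H$ that spans $e$. We choose $b\in H(e)$ with the lowest price and offer $\tau(b)$. If $v_e\ge\tau(b)$, we serve the buyer, add $e$ to $S$, and remove $b$ from $H$. This is a basis exchange, and we say that it \emph{fills} $b$. Pricing a buyer by the basis element that she displaces is in the spirit of Kleinberg and Weinberg \cite{KW12}.

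\begin{lemma}\label{lem:fill}
If a hole $b$ is still unfilled at the end of a block $v$, then $Z_b(v)<\tau(b)$.
\end{lemma}
\begin{proof}
For $y\ge0$, let $W_y=\spn(S\cup\{b'\in H:\tau(b')>y\})$. We claim that $W_y$ never shrinks during the block. Suppose that $e$ fills $b'$. If $\tau(b')\le y$, no generator of $W_y$ is removed. If $\tau(b')>y$, then all holes in $H(e)$ have prices above $y$, so $b'$ is spanned by $e$ and the remaining generators. This proves the claim.

Right after $e$ is processed, we have $e\in W_{v_e}$. Indeed, either $e\in\spn(S)$ at that point, or she declined her price, in which case all holes in $H(e)$ have prices above $v_e$. Hence, at the end of the block, $W_{\tau(b)}$ contains $S_0$ and every $e$ with $v_e\ge\tau(b)$. But $W_{\tau(b)}\subseteq\spn((S\cup H)-b)$, which does not contain $b$. So $Z_b(v)<\tau(b)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
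Every price is fixed before the buyer reports, so the mechanism is price-based. Condition on the first phase, which does not use the samples. For each hole $b$, the values of $Z_b$ in the sample blocks and in the last $m$ blocks are then i.i.d. If its schedule has $J\le m$, Lemma~\ref{lem:fill} shows that $b$ is filled in block $J$ or earlier. As prices do not increase, $b$ contributes at least $\tau_J$ to revenue and to welfare. This also holds when $J=m+1$, since then $\tau_J=0$.

By Lemma~\ref{lem:phase1}, $\EE\sum_{b\in H_0}h_b=G/16$. Since the schedule is $\eps$-good, Lemmas~\ref{lem:phase1} and~\ref{lem:shortfall} give
\[
\ALG\ge\frac{15}{16}G+\frac{1-\eps}{16}G-\frac23(G-U)
=\Big(1-\frac\eps{16}\Big)U+\Big(\frac13-\frac\eps{16}\Big)(G-U)\ge(1-\eps)U.\qedhere
\]
\end{proof}

\subsection{An Explicit Schedule via Extrapolation}\label{sec:schedule}

Let $P_0=1$ and $t_0=0$. For $j\ge1$, define
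\begin{equation}\label{eq:parameters}
u_j=P_{j-1}/2^j,\qquad t_j=\min\{s,\lfloor u_j\rfloor\},\qquad K_j=1+u_j,\qquad P_j=(t_j+j)P_{j-1}.
\end{equation}
Here $t_j$ is the number of samples used in block $j$. It is nondecreasing, because $t_1=t_2=0$ and $u_{j+1}=u_j(t_j+j)/2\ge u_j$ for $j\ge2$. Also, $P_j\ge j!$.

Write $Y_j=(h-Z_j)^+$ and $Y'_i=(h-Z'_i)^+$. The schedule offers $\tau_j=h-d_j$, where
\begin{equation}\label{eq:discount}
d_j=\min\Big\{h,\ \max\{\eps h,\ Y'_1,\ldots,Y'_{t_j},\ K_1Y_1,\ldots,K_{j-1}Y_{j-1}\}\Big\}.
\end{equation}

\begin{lemma}\label{lem:schedule}
If $\prod_{j=1}^{m-1}K_j\ge1/\eps$, then \eqref{eq:discount} defines an $\eps$-good schedule of length $m$.
\end{lemma}
\begin{proof}
The prices are nonnegative and nonincreasing. Block $j$ fails, meaning $Z_j<\tau_j$, exactly when $Y_j>d_j$. Since $Y_j\le h$, a failure means that $Y_j$ exceeds every term of the maximum in \eqref{eq:discount}. So $m$ failures would give $h\ge Y_m>\eps h\prod_{j<m}K_j\ge h$. Hence $J\le m$.

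List the variables as follows: for $j=1,2,\ldots,m$, first the $Y'_i$ with $t_{j-1}<i\le t_j$, and then $Y_j$. The variable $Y_j$ has position $t_j+j$, and if block $j$ fails, it exceeds all its predecessors. In an i.i.d.\ sequence with random tie-breaking, the relative order is uniform. So the events that position $i$ holds a record are independent and have probabilities $1/i$ \cite{Renyi62}. It follows that
\begin{equation}\label{eq:records}
\Pr[J>j]\le\prod_{i=1}^j\frac1{t_i+i}=\frac1{P_j}.
\end{equation}
Bounding the maximum by a sum,
\[
d_J\le\eps h+\sum_{j=1}^m\ind{J\ge j}\Big(K_jY_j+\sum_{t_{j-1}<i\le t_j}Y'_i\Big).
\]
The event $J\ge j$ is determined by $Y_1,\ldots,Y_{j-1}$ and $Y'_1,\ldots,Y'_{t_{j-1}}$, so it is independent of the term in parentheses. With $\mu=\EE Y_1$, we conclude that
\begin{equation}\label{eq:cost}
\EE\,d_J\le\eps h+\mu\sum_{j\ge1}\frac{K_j+t_j}{P_{j-1}}
\le\eps h+\mu\sum_{j\ge1}\Big(\frac1{(j-1)!}+\frac2{2^j}\Big)\le\eps h+5\mu,
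\end{equation}
as required.
\end{proof}

\subsection{Lower Bound via Staircase Inputs}\label{sec:hard}

Consider a single item, with $n=1$ type for revenue and $n=2$ types for welfare. Fix a mechanism on $k$ blocks with $s$ samples per type. Put
\[
N=nk,\qquad p=\frac1{2N(ns+1)},\qquad\gamma=\frac{p^N}{16(N+1)^2},
\]
and for $1\le i\le N+1$, let
\[
\rho_i=\frac{p^{i-1}}{24(N+1)}\quad\text{for revenue},\qquad\rho_i=\frac{\gamma^2}2\quad\text{for welfare}.
\]
Given $j\in\{1,\ldots,N+1\}$ and $y_j\in(0,1]$, define $y_{i-1}=\rho_iy_i$ for $i=j,\ldots,1$, and $y_{-1}=0$. Let $I_i=(1-y_i,1-y_{i-1}]$. Since $\rho_i\le1/2$, we have $|I_i|\ge y_i/2\ge|I_{i-1}|$ for $i\ge1$. In the \emph{staircase input}, all samples are uniform in $I_0$, and the value of the $i$-th buyer is uniform in $I_i$ for $i\le\min\{j,N\}$, all independently.

We say that the mechanism \emph{stops at $j$} if it serves the $j$-th buyer or, for $j=N+1$, if it serves nobody.

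\begin{lemma}\label{lem:hard}
Suppose that on the staircase input the mechanism stops at $j$ with probability $\alpha\ge1/(N+1)$. Then there is a distribution $F$ with a nondecreasing density on a subinterval of $[0,1]$ such that $\ALG\le(1-y_{j-1})\OPT$ when all values are drawn from $F$.
\end{lemma}
\begin{proof}
Let $\eta=\min\{p,y_0\}$ for revenue and $\eta=\gamma$ for welfare, so that $\eta\le p$. The distribution $F$ puts mass $p$ on each of $I_1,\ldots,I_{j-1}$, mass $\eta$ on $I_j$ if $j\le N$, and the rest on $I_0$, uniformly within each interval. The mass of $I_0$ is at least $1-Np\ge1/2\ge p$. As $i$ grows, the masses do not increase and the lengths do not decrease. So the density is nondecreasing in the value. In particular, $F$ has a monotone hazard rate and is regular.

Let $Q$ be the event that all samples lie in $I_0$ and the $i$-th buyer's value lies in $I_i$ for all $i\le\min\{j,N\}$. Given $Q$, these values form the staircase input. The condition on the samples has probability at least $1-ns\cdot Np\ge1/2$. Therefore
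\[
\Pr[Q]\ge p^{j-1}\eta/2\ \text{ if }j\le N,\qquad\Pr[Q]\ge p^N/2\ \text{ if }j=N+1.
\]
As $\OPT\le1$, it suffices to prove $\OPT-\ALG\ge y_{j-1}$.

\medskip
\noindent\textbf{Case 1: Revenue.}
Let $V\le1$ be the virtual value of the served buyer, with $V=0$ if there is none. Then $1-\ALG\ge\EE[1-V]$. If $j\le N$, then on $I_j$ we have $1-F\ge1/2$ and $f\le2\eta/y_j$, so $1-\varphi\ge y_j/(4\eta)$. Keeping only the event that $Q$ occurs and the mechanism stops at $j$,
\[
1-\ALG\ge\frac{p^{j-1}\eta}2\cdot\frac1{N+1}\cdot\frac{y_j}{4\eta}=3y_{j-1}.
\]
If $j=N+1$, the same event gives $1-\ALG\ge p^N/(2(N+1))\ge3y_N$. On the other hand, the price $1-y_{j-1}$ shows that $\OPT\ge(1-\eta)(1-y_{j-1})\ge1-2y_{j-1}$.

\medskip
\noindent\textbf{Case 2: Welfare.}
Suppose that $j\le N$. Given $Q$, the value $z$ of the $j$-th buyer is uniform in $I_j$. The integral of $1-z$ over any event of conditional probability $\alpha$ is then at least $\alpha^2|I_j|/2\ge\alpha^2y_j/4$. Hence
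\[
1-\ALG\ge\frac{p^{j-1}\gamma}2\cdot\frac{y_j}{4(N+1)^2}\ge2\gamma^2y_j=4y_{j-1}.
\]
If $j=N+1$, then $1-\ALG\ge p^N/(2(N+1))\ge2\gamma^2\ge4y_N$. The larger of two values is below $1-y_{j-1}$ only if both lie in $I_j$. So $1-\OPT\le y_{j-1}+\gamma^2y_j=3y_{j-1}$.
\end{proof}

\subsection{Putting it All Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $K_j\ge(j-1)!/2^j$, Stirling's formula gives
\[
\ln\prod_{j=1}^{m-1}K_j\ge\tfrac12m^2\ln m-O(m^2).
\]
The right side is at least $L$ for some $m=(2+o(1))\sqrt{L/\ln L}$. The upper bounds follow from Lemma~\ref{lem:schedule} and Propositions~\ref{prop:benchmark} and~\ref{prop:reduction}.

For the lower bounds, take a mechanism that guarantees $\ALG\ge(1-\eps)\OPT$, and run it on the staircase input defined from $y_{N+1}=1$. It stops at some $j\in\{1,\ldots,N+1\}$ with probability at least $1/(N+1)$. Since the mechanism is online, this probability does not depend on the buyers after the $j$-th. Lemma~\ref{lem:hard} gives $\eps\ge y_{j-1}\ge y_0=\prod_{i=1}^{N+1}\rho_i$. For revenue, this reads
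\[
L\le\frac{k(k+1)}2\ln\big(2k(s+1)\big)+(k+1)\ln\big(24(k+1)\big).
\]
With $s=0$ we obtain $L\le\frac12k^2\ln k+O(k^2)$, and so $k\ge(2-o(1))\sqrt{L/\ln L}$. For welfare, it reads $L\le(N+1)\ln(2/\gamma^2)$. Thus, for both objectives,
\begin{equation}\label{eq:lower}
L=O\big(k^2\ln(k(s+2))\big),
\end{equation}
which for $s=0$ gives $k=\Omega(\sqrt{L/\ln L})$.
\end{proof}

\section{Comparison-Based Mechanisms}\label{sec:comparison}

The extrapolated discounts are the only part of our mechanism that does arithmetic on the values. We now determine the cost of doing without them.

\begin{theorem}\label{thm:comparison}
For comparison-based mechanisms, the prior-independent $(1-\eps)$-competition complexity is $(1+o(1))L/\ln L$ for revenue and $\Theta(L/\ln L)$ for welfare.
\end{theorem}

The upper bound comes from Lemma~\ref{lem:comp-upper} and the lower bound from Proposition~\ref{prop:comp-lower}. Both allow $s$ samples.

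\begin{lemma}\label{lem:comp-upper}
If $P_m\ge1/\eps$, then for every matroid and either objective, some price-based and comparison-based mechanism on $m+15$ blocks achieves $\ALG\ge(1-\eps)U$.
\end{lemma}
\begin{proof}
Use the schedule $\tau_j=\min\{h,Z'_1,\ldots,Z'_{t_j},Z_1,\ldots,Z_{j-1}\}$. This is \eqref{eq:discount} with $\eps h$ replaced by $0$ and every $K_i$ replaced by $1$. A failure still forces a record, so \eqref{eq:records} holds. The computation in \eqref{eq:cost} gives $\EE\big[(h-\tau_J)\ind{J\le m}\big]\le5\mu$, and the event $J>m$ costs at most $h/P_m\le\eps h$. The schedule is therefore $\eps$-good, and Proposition~\ref{prop:reduction} applies. Each target $h_b$, each $Z_b(v)$, and hence each finite price is an observed value that is identified by comparisons. So the mechanism is comparison-based.
\end{proof}

\begin{proposition}\label{prop:comp-lower}
If a comparison-based mechanism guarantees $\ALG\ge(1-\eps)\OPT$ in the single-item market of Section~\ref{sec:hard}, then $\eps\ge\rho_{N+1}$.
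\end{proposition}
\begin{proof}
In every staircase input, the samples are in uniformly random order and exceed all buyers' values, and the buyers' values decrease. So the probability of stopping at $j$ does not depend on the numbers $y_i$. We may therefore first choose a $j$ for which it is at least $1/(N+1)$, and only then set $y_j=1$. Lemma~\ref{lem:hard} gives $\eps\ge y_{j-1}=\rho_j\ge\rho_{N+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
We have $P_m\ge m!\ge1/\eps$ for some $m=(1+o(1))L/\ln L$. Lemma~\ref{lem:comp-upper} and Proposition~\ref{prop:benchmark} give the upper bounds. For revenue and $s=0$, Proposition~\ref{prop:comp-lower} gives $L\le k\ln(2k)+\ln(24(k+1))$, so $k\ge(1-o(1))L/\ln L$. For both objectives and every $s$, it gives
\begin{equation}\label{eq:lower-comp}
L=O\big(k\ln(k(s+2))\big),
\end{equation}
and the case $s=0$ is the lower bound for welfare.
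\end{proof}

\section{Extension to Samples}\label{sec:samples}

When samples are available, the numbers $t_j$ in \eqref{eq:parameters} grow doubly exponentially until the samples run out. The sample minima that enter the prices then act as empirical versions of the quantile thresholds of \cite{BCDEFV24}. After that point, extrapolation takes over. This combination is optimal for every $s$.

\begin{theorem}\label{thm:samples}
For either objective, and uniformly over $s\ge0$, the $(1-\eps)$-competition complexity with $s$ samples is
\[
\Theta\bigg(\ln L+\sqrt{\frac L{\ln(s+L)}}\bigg).
\]
For comparison-based mechanisms it is $\Theta\big(\ln L+L/\ln(s+L)\big)$.
\end{theorem}
\begin{proof}
We begin with the upper bounds. For $s\le L$, they follow from Theorems~\ref{thm:main} and~\ref{thm:comparison}. For $s>1/\eps$, we keep only $\lfloor1/\eps\rfloor$ samples, and the bounds below become $O(\ln L)$. So assume $4\le L<s\le1/\eps$.

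By \eqref{eq:parameters}, $u_{j+1}\ge u_j\min\{s,u_j\}/2$, and $u_7\ge6!/2^7>4$. While $u_j\le s$, we thus have $u_{j+1}/2\ge(u_j/2)^2$. Since $u_j$ is nondecreasing for $j\ge2$, it follows that $u_{j_0}\ge s$ for $j_0=7+\lceil\log_2\log_2s\rceil=O(\ln L)$. Each further step multiplies $u_j$ by at least $s/2\ge\sqrt s$. Hence $u_{j_0+i}\ge s^{1+i/2}$ for all $i\ge0$, and
\[
\prod_{j=1}^{j_0+i}K_j\ge s^{i^2/4},\qquad P_{j_0+i}\ge s^{i/2}.
\]
For the first bound, take $i=\lceil2\sqrt{L/\ln s}\,\rceil$ and apply Lemma~\ref{lem:schedule} with $m=j_0+i+1$, followed by Proposition~\ref{prop:reduction}. For the second, take $i=\lceil2L/\ln s\rceil$ and apply Lemma~\ref{lem:comp-upper} with $m=j_0+i$. In both cases Proposition~\ref{prop:benchmark} gives $\ALG\ge(1-\eps)\OPT$.

For the lower bounds we may assume $k\le L$, so that $\ln(k(s+2))=O(\ln(s+L))$. Then \eqref{eq:lower} gives $k=\Omega(\sqrt{L/\ln(s+L)})$. For comparison-based mechanisms, \eqref{eq:lower-comp} gives $k=\Omega(L/\ln(s+L))$. Finally, $k=\Omega(\ln L)$ is necessary even with a known prior, by \cite{BCDV24} or Proposition~\ref{prop:known}.
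\end{proof}

\appendix

\section{The Lower Bound with a Known Prior}\label{app:known}

The following bound is due to Brustle et al.~\cite{BCDV24}. We include a short proof that covers both objectives as defined here. The passage from values to virtual values follows Correa et al.~\cite{CFPV19}.

\begin{proposition}\label{prop:known}
For either objective, a mechanism that knows the prior needs $\Omega(\ln L)$ blocks to guarantee $\ALG\ge(1-\eps)\OPT$ for one item and two identically distributed types.
\end{proposition}
\begin{proof}
For welfare, let the values be distributed as $1-Y$, where $Y\in[\eps,1]$ and $\Pr[Y\ge y]=\sqrt{\eps/y}$ on this interval. Then
\[
1-\OPT=\eps+\int_\eps^1\frac\eps y\,dy=\eps(1+L).
\]
Let $1-\delta_i$ be the optimal online welfare with $i$ buyers. By backward induction, $\delta_0=1$, each $\delta_i$ lies in $[\eps,1]$, and
\[
\delta_{i+1}=\EE\min\{Y,\delta_i\}\ge\delta_i\Pr[Y\ge\delta_i]=\sqrt{\eps\delta_i}.
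\]
Hence $\delta_{2k}\ge\eps\exp(L/4^k)$. The guarantee requires $\delta_{2k}\le\eps(2+L)$. So $4^k\ge L/\ln(2+L)$, and $k=\Omega(\ln L)$.

For revenue, let $\psi(q)=\max\{0,1-\eps/(1-q)^2\}$, which is distributed as $1-Y$ when $q$ is uniform in $(0,1)$. The function $v(q)=q^{-1}\int_0^q\psi(z)\,dz$ is positive and has the continuous, negative derivative $(\psi(q)-v(q))/q$. So $v(q)$ has a regular distribution, with virtual value $\psi(q)\ge0$. By Myerson's results, the optimal revenue on one block is $1-\eps(1+L)$, and the online revenue on $k$ blocks is at most $1-\delta_{2k}$. The same bound on $k$ follows.
\end{proof}

\end{document}
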